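\documentclass[aps]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\p}{\partial}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tW}{\tilde{W}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cG}{{\cal G}}

\begin{document}
\title{Strong-Coupling Universality of the KPZ Equation under Temporal Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a universality theorem for the rough phase of the Kardar-Parisi-Zhang (KPZ) equation in all dimensions. The non-linear coefficient $\lambda$ and the noise spectrum are modulated at random in time, by amounts of order one, with $\nu/\lambda$ fixed. We show that the statistics of the centred height forget the history of the modulation. If $\sigma$ is the standard deviation of the height, then every Lipschitz observable varies from one history to another by $O(\sigma^{1/2})$, and by $O(1)$ if only the noise is modulated. The proof uses no truncation, small parameter or scaling hypothesis. It combines Galilean symmetry with the recently established Kannan-Lov\'asz-Simonovits inequality. It does not construct the strong-coupling fixed point or determine its exponents.
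\end{abstract}

\maketitle

The Kardar-Parisi-Zhang (KPZ) equation \cite{kardar86} is the standard example of a driven system that becomes scale invariant without any tuning. It describes growing interfaces, stirred Burgers flows and directed polymers in random media \cite{halpin95}, and its two-dimensional scaling has now been measured in polariton condensates \cite{widmann26}. These systems are linked by universality: large-scale fluctuations should not remember microscopic details.

For a height $h(t,x)$ above a substrate $x\in\R^d$, the equation reads
\begin{equation}
\p_t h=\nu\,\nabla^2h+\frac{\lambda}{2}\,(\nabla h)^2+\eta ,
\label{kpz}
\end{equation}
where $\eta$ is a centred Gaussian noise, white in time. We are interested in the law of the centred height $h-\E h$, where $\E$ is the noise average, and in its standard deviation $\sigma(t)$. The interface is called rough if $\sigma(t)\to\infty$. One then expects $\sigma\sim t^{\beta}$ with $\beta=\chi/z$, where the roughness and dynamical exponents obey $\chi+z=2$.

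Universality is usually explained by a stable strong-coupling fixed point (FP). Canet \cite{canet05} found such a FP in every dimension within the non-perturbative renormalisation group, at the lowest order of the derivative expansion, although its exponents are unphysical for $d\ge2$. Schemes that keep the momentum dependence \cite{canet10,kloss12} give $\chi\simeq0.37$ in $d=2$ and $0.18$ in $d=3$, while simulations give $0.387$ and $0.313$ \cite{pagnani15}. In all these works, stability is tested inside a truncated space of couplings whose error is not controlled.

Exact results are scarce for $d\ge2$; see \cite{lapas26} for a recent survey. The rigorous limit and universality theorems concern weak or critically tuned noise \cite{dunlap18,drillick26}, and exponents are known for noise whose increments grow with distance \cite{dembin25}. We know of no theorem showing that microscopically different equations share the same fluctuations deep in the rough phase.

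We prove such a theorem here, for equations that differ by a random modulation of their couplings in time. Stability against this kind of perturbation is the subject of the temporal Harris criterion \cite{harris74,kinzel85}, which presupposes a FP and its exponents. Time-dependent parameters in Eq.~(\ref{kpz}) have been studied mainly in one dimension \cite{hernandez93,barraquand20}. The difficulty is that modifying one unit of time changes the height by an amount of order one. Random modifications thus add up to $t^{1/2}$, which exceeds $t^\beta$. We show that, in every dimension, this large effect is absent from the law of the centred height.\\

We first define the model. Time is divided into blocks $B_i=[i-1,i)$, $1\le i\le n$. Block $B_i$ carries a parameter $s_i$, taken in a convex subset of $\R^m$, and on this block
\begin{equation}
\lambda=\lambda_i(s_i),\qquad \nu=\frac{T\lambda}{2},\qquad
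\E\,\eta(r,x)\eta(r',x')=\delta(r-r')\int d^dk\;a_i(s_i,k)^2\cos k\cdot(x-x').
\label{model}
\end{equation}
Here $T>0$ is fixed and $a_i$ is real and even in $k$. The maps $s_i\mapsto\lambda_i\in\R$ and $s_i\mapsto a_i\in L^2(\R^d)$ are $C^1$ and may depend on $i$. We assume that, for some $K\geq1$,
\begin{equation}
K^{-1}\le\lambda_i\le K,\qquad \int d^dk\,(1+k^2)\,a_i^2\le K,\qquad |\p_{s_i}\lambda_i|+\|\p_{s_i}a_i\|_{L^2}\le K .
\label{hyp}
\end{equation}
The constant $K$ is arbitrary, so the coupling may be as strong as one wishes. The short-range noise of \cite{canet05}, with an ultraviolet cutoff, is included. Below, $C$ and $c$ denote positive constants that depend only on $d$, $m$, $T$ and $K$.

The history $s=(s_1,\dots,s_n)$ is random and independent of the Gaussian variables that generate the noise. An overline denotes the average over $s$, and $\Var_s$ the corresponding variance. We assume the Poincar\'e inequality
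\begin{equation}
\Var_s f\le P\,\overline{|\nabla f|^2}
\label{poinc}
\end{equation}
for locally Lipschitz $f$. If the $s_i$ are independent and identically distributed, with a Gaussian law or a uniform law on an interval, then $P$ does not depend on $n$. The average $\E$ and the standard deviation $\sigma$ always refer to a fixed history.

Let ${\cal H}$ be the real Hilbert space of square-integrable functions $b(r,k)$ with $b(r,-k)=b(r,k)^*$. Let $W$ be white noise on ${\cal H}$, so that $W(b)$ is centred Gaussian with variance $\|b\|^2$. We fix an integer time $t\le n$ and write $a(r,k)=a_i(s_i,k)$ for $r\in B_i\subset[0,t]$, and $a=0$ for $r>t$. The Cole-Hopf solution with flat initial condition is
\begin{equation}
h(t,y)=T\ln {\bf E}_\gamma\exp\Big[\frac1T\,W\big(e^{ik\cdot\gamma_r}a\big)\Big].
\label{fk}
\end{equation}
The average ${\bf E}_\gamma$ is over a Brownian path run backwards from $\gamma_t=y$, with variance $T\lambda(r)$ per unit time and per coordinate. The It\^o and Stratonovich conventions give the same centred height. By translation invariance, it is enough to estimate $h(t,0)$.

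All computations are done in a finite-dimensional approximation. Cut $[0,t]$ into steps $I_j=[j/N,(j+1)/N)$, $0\le j<Nt$, and let $\lambda_{(j)}$ be the value of $\lambda$ on $I_j$. Paths are the elements $X=(x_0,\dots,x_{Nt})$ of the vector space $\cV$ defined by $x_{Nt}=0$. Their increments are $\delta_j=x_{j+1}-x_j$. Let $[k]$ be an odd function of $k$ that takes finitely many values, satisfies $|[k]|\le|k|$, and tends to $k$ as $N\to\infty$. Let $U_X$ be the operator that multiplies by $e^{i[k]\cdot x_j}$ when $r\in I_j$. It is orthogonal on ${\cal H}$, and $U_{X+Y}=U_XU_Y$. We set
\begin{equation}
A(X)=W(U_Xa),\qquad Q(X)=\sum_j\frac{N|\delta_j|^2}{2\lambda_{(j)}},\qquad
F[a]=T\ln\frac{\int_\cV dX\,e^{[A(X)-Q(X)]/T}}{\int_\cV dX\,e^{-Q(X)/T}} .
\label{disc}
\end{equation}
This definition makes sense for any $a\in{\cal H}$ supported in $[0,t]$.

The variable $F$ converges to $h(t,0)$ in $L^2$ as $N\to\infty$. Indeed, for each continuous path the discretised action converges in $L^2$ to the action in (\ref{fk}), and both have variance $\|a\|^2$. The partition functions therefore converge in $L^1$. By Jensen's inequality their moments of any fixed real order are bounded uniformly in $N$ and $s$, so their logarithms converge in $L^2$, with bounded second moments. Until we take this limit, $\sigma$ denotes the standard deviation of $F$.

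We write $\langle\cdot\rangle$ for the Gibbs average with weight $e^{(A-Q)/T}$. The joint law of the path and the noise is called $\pi$, so that $\E_\pi=\E\langle\cdot\rangle$. Jensen's inequality gives $\Var\langle O\rangle\le\Var_\pi O$ for any observable $O$.

The symmetry we exploit is Galilean invariance with a time-dependent velocity \cite{canet10}, also known as statistical tilt symmetry \cite{schulz88,dembin24}. For every fixed $X$, the noise seen from the path,
\begin{equation}
\tW(b)=W(U_Xb),
\end{equation}
has the same law as $W$. We combine it with three results on log-concave measures on $\R^p$, which hold for every $p$.
\begin{itemize}
\item[(P)] Marginals of log-concave functions are log-concave \cite{prekopa73}.
\item[(BL)] A probability density that is the product of the standard Gaussian density and a log-concave function has covariance matrix at most the identity \cite{brascamp76}.
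\item[(KLS)] There is a universal constant $C_0$ such that, for a log-concave probability measure with covariance matrix $\Sigma$ and any smooth $f$, one has $\Var f\le C_0\,\E[\nabla f\cdot\Sigma\nabla f]$.
\end{itemize}
The last statement was conjectured by Kannan, Lov\'asz and Simonovits \cite{kls95}. It is Theorem 1.1 of \cite{bkl26}, after a linear change of variables. We use it only for quadratic $f$, a case first obtained in \cite{letwin26}.\\

Since $[k]$ takes finitely many values, the vectors $U_Ya-a$, $Y\in\cV$, span a finite-dimensional subspace of ${\cal H}$. Let ${\cal E}$ be any finite-dimensional subspace that contains them. Let $w$ be the vector of the values of $\tW$ on an orthonormal basis of ${\cal E}$.

\medskip
\noindent{\bf Lemma 1.} {\em Under $\pi$, the pair $(X,w)$ has a log-concave density, and the covariance matrix of $w$ is at most the identity. Consequently, for all $b$, $a$ and $a'$,}
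\begin{equation}
\Var_\pi\tW(b)\le\|b\|^2,\qquad \Var\big(F[a]-F[a']\big)\le\|a-a'\|^2 .
\label{lem1}
\end{equation}

\noindent{\em Proof.} Let $Q(X,Y)$ be the symmetric bilinear form associated with $Q$. Since $A(X+Y)-A(X)=\tW(U_Ya-a)$, the Gibbs density at $X$ equals $1/\cY(X,w)$, where
\begin{equation}
\cY(X,w)=\int_\cV dY\,\exp\frac{\tW(U_Ya-a)-2Q(X,Y)-Q(Y)}{T}.
\end{equation}
The exponent is affine in $(X,w)$, so $\ln\cY$ is convex by H\"older's inequality. For fixed $X$ the vector $w$ is standard Gaussian. The density of $(X,w)$ under $\pi$ is thus proportional to $e^{-|w|^2/2}/\cY(X,w)$, which is log-concave.

By (P), $\int dX/\cY$ is log-concave in $w$, and (BL) bounds the covariance of $w$. Choosing ${\cal E}$ to contain $b$ gives the first inequality in (\ref{lem1}). The derivative of $F$ with respect to $a$ in the direction $b$ is $\langle\tW(b)\rangle$, so its standard deviation is at most $\|b\|$. Integrating along the segment from $a'$ to $a$ gives the second inequality. \hfill$\square$

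\medskip
Lemma 1 controls changes of the noise. A change of $\lambda$ acts on the kinetic energy of the path, and the law of the path has no Gaussian factor to which (BL) could be applied. We therefore need to estimate its covariance. From now on $a$ satisfies (\ref{hyp}). Let $\Delta_i$ be the displacement of the path across $B_i$, and let
\begin{equation}
f_j=\frac{\p A}{\p x_j}=\tW\big(1_{I_j}\,i[k]\,a\big)
\end{equation}
be the force at step $j$. It is a linear function of $w$.

\medskip
\noindent{\bf Lemma 2.} {\em The variables $\delta_j$ and $f_j$ have zero mean under $\pi$. For all deterministic $\psi_j\in\R^d$ and all $i\le t$,}
\begin{equation}
\E_\pi\Big(\sum_j\psi_j\cdot\delta_j\Big)^2\le \frac{C(1+\sigma)}{N}\sum_j|\psi_j|^2,
\qquad \E_\pi|\Delta_i|^2\le C .
\label{lem2}
\end{equation}

\noindent{\em Proof.} Define $\varphi\in\cV$ by $\varphi_{j+1}-\varphi_j=\lambda_{(j)}\psi_j/N$. Then
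\[
\ell:=\sum_j\psi_j\cdot\delta_j=2Q(X,\varphi),\qquad Q(\varphi)=\frac{1}{2N}\sum_j\lambda_{(j)}|\psi_j|^2 .
\]
The function $g(u)=T\ln\langle e^{u\ell/T}\rangle$ is convex and vanishes at $0$. Translating $X$ by $u\varphi$ gives
\begin{equation}
g(u)=u^2Q(\varphi)+D_u,\qquad D_u=F[U_{u\varphi}a]-F[a].
\end{equation}
The two terms of $D_u$ have the same law, so $\E g(u)=u^2Q(\varphi)$. Differentiating at $u=0$ shows that $\E_\pi\ell=0$ and that the mean thermal variance of $\ell$ is $2TQ(\varphi)$. Integration by parts in $X$ gives $\sum_j\varphi_j\cdot\langle f_j\rangle=\langle\ell\rangle$. As $\varphi\in\cV$ is arbitrary, $\E_\pi f_j=0$.

Let $L$ be the total length of the steps $I_j$ on which $\varphi_j\ne0$. By equality in law and by (\ref{lem1}), the $L^2$ norm of $D_u$ is at most $D=2\min(\sigma,\sqrt{KL})$. For $u>0$, convexity gives
\[
|\langle\ell\rangle|=|g'(0)|\le\frac{\max\{g(u),g(-u)\}}{u}\le uQ(\varphi)+\frac{|D_u|+|D_{-u}|}{u}.
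\]
Taking $L^2$ norms and optimising over $u$ yields $\E\langle\ell\rangle^2\le8DQ(\varphi)$. Adding the thermal variance, we obtain
\begin{equation}
\E_\pi\ell^2\le Q(\varphi)\,\big[2T+16\min(\sigma,\sqrt{KL})\big].
\label{tilt}
\end{equation}
This implies the first bound in (\ref{lem2}).

For the second, choose nested intervals $B_i=J_0\subset J_1\subset\dots\subset J_M$, each a union of blocks, with lengths $|J_q|=\min(2^q,t)$ and $M$ the smallest integer such that $2^M\ge t$. Let $v_q$ be the displacement of the path across $J_q$ divided by $\int_{J_q}\lambda\,dr$. Each component of $v_q-v_{q+1}$ is of the form $\ell$ with $\sum_j\lambda_{(j)}\psi_j=0$. The corresponding $\varphi$ vanishes outside $J_{q+1}$ and has $Q(\varphi)\le C2^{-q}$. Hence (\ref{tilt}) gives $\E_\pi|v_q-v_{q+1}|^2\le C2^{-q/2}$. In the same way, $\E_\pi|v_M|^2\le Ct^{-1/2}$. Summing the $L^2$ norms bounds $v_0=\Delta_i/\lambda_i$. \hfill$\square$

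\medskip
We can now control an arbitrary time-dependent change of the non-linearity.

\medskip
\noindent{\bf Lemma 3.} {\em For all real $c_1,\dots,c_t$,}
\begin{equation}
\Var\Big(\sum_ic_i\,\frac{\p F}{\p\ln\lambda_i}\Big)\le C(1+\sigma)\sum_ic_i^2 .
\label{lem3}
\end{equation}

\noindent{\em Proof.} Up to a deterministic term, $\p F/\p\ln\lambda_i=\langle Q_i\rangle$, where $Q_i$ is the part of $Q$ carried by $B_i$. The thermal fluctuations of $Q_i$ diverge with $N$, so we first remove them.

Write $j\in B_i$ when $I_j\subset B_i$. For such $j$, put $u_j=j/N-(i-1)\in[0,1)$ and
\begin{equation}
\xi_j=\sum_{l\in B_i}\big(1_{l<j}-u_j\big)\,\delta_l .
\end{equation}
This is the deviation of the path from its chord on $B_i$. We have $Q_i=|\Delta_i|^2/(2\lambda_i)+Q_i'$, where $Q_i'$ is the kinetic energy of this deviation. Consider the vector field on $\cV$ with components $\xi_j$ for $j\in B_i$ and zero otherwise. Its divergence is $d(N-1)$, and the derivative of $Q$ along it is $2Q_i'$. Integration by parts gives
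\[
2\langle Q_i'\rangle=Td(N-1)+\Big\langle\sum_{j\in B_i}\xi_j\cdot f_j\Big\rangle .
\]
The sum in (\ref{lem3}) therefore equals $\langle S\rangle$ plus a deterministic term, where
\begin{equation}
S=\sum_ic_i\Big[\frac{|\Delta_i|^2}{2\lambda_i}+\frac12\sum_{j\in B_i}\xi_j\cdot f_j\Big].
\end{equation}

The function $S$ is a quadratic form in the vector $(\delta,w)$, which is log-concave by Lemma 1. A covariance matrix is at most twice its block-diagonal part with respect to two groups of variables. By Lemmas 1 and 2, (KLS) then gives
\begin{equation}
\Var_\pi S\le\frac{C(1+\sigma)}{N}\sum_l\E_\pi\Big|\frac{\p S}{\p\delta_l}\Big|^2+C\,\E_\pi|\nabla_wS|^2 .
\label{kls}
\end{equation}
For $l\in B_i$,
\[
\frac{\p S}{\p\delta_l}=c_i\Big[\frac{\Delta_i}{\lambda_i}+\frac12\sum_{j\in B_i}(1_{l<j}-u_j)f_j\Big].
\]
The sum over $j$ has zero mean by Lemma 2. Its coefficients are bounded by one, so (\ref{lem1}) bounds its second moment by $\int d^dk\,k^2a_i^2\le K$. Together with $\E_\pi|\Delta_i|^2\le C$, this gives $\E_\pi|\p S/\p\delta_l|^2\le Cc_i^2$. There are $N$ steps in each block, so the first term of (\ref{kls}) is at most $C(1+\sigma)\sum_ic_i^2$.

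For the second term, distinct steps involve orthogonal elements of ${\cal H}$, so that
\[
|\nabla_wS|^2\le\frac{K}{4}\sum_ic_i^2\,\frac1N\sum_{j\in B_i}|\xi_j|^2 .
\]
The first bound in (\ref{lem2}) gives $\E_\pi|\xi_j|^2\le C(1+\sigma)$. Since $\Var\langle S\rangle\le\Var_\pi S$, the lemma follows. \hfill$\square$\\

We come to the main result. Fix $p$ points $(t_l,y_l)$ with integer times $t_l\le n$. Let $\mu_s$ be the joint law of the centred heights at these points, for the history $s$. By an {\em observable} we mean a real functional $\cG(\mu)$ that is $1$-Lipschitz for the quadratic Wasserstein distance. Examples are the expectation of any $1$-Lipschitz function of the centred heights, and the standard deviation $\sigma(t_l)$.

\medskip
\noindent{\bf Theorem.} {\em Assume (\ref{model})--(\ref{poinc}). In every dimension $d\ge1$, every observable satisfies}
\begin{equation}
\Var_s\,\cG(\mu_s)\le C\,P\sum_{l=1}^p\Big(1+\overline{\sigma(t_l)}\Big).
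\label{main}
\end{equation}
{\em If the $\lambda_i$ do not depend on $s$, then $\Var_s\,\cG(\mu_s)\le pK^2P$, uniformly in the times and positions.}

\medskip
\noindent{\em Proof.} We work at finite $N$, with the same $W$ for all histories and all points. Move $s$ in a unit direction $e=(e_1,\dots,e_n)$. The derivative of $F$ is
\[
\langle\tW(b)\rangle+\sum_{i\le t}c_i\,\frac{\p F}{\p\ln\lambda_i},\qquad
b=\sum_{i\le t}1_{B_i}\,e_i\cdot\p_{s_i}a_i,\qquad c_i=e_i\cdot\p_{s_i}\ln\lambda_i .
\]
By (\ref{hyp}), $\|b\|\le K$ and $\sum_ic_i^2\le K^4$. Lemmas 1 and 3 bound the variance of this derivative by $C(1+\sigma)$, and by $K^2$ if all the $c_i$ vanish. This variance is the squared $L^2$ norm of the derivative of $F-\E F$.

The $L^2$ distance between two random vectors bounds the Wasserstein distance between their laws. Hence $s\mapsto\cG(\mu_s)$ is locally Lipschitz, with
\[
|\nabla_s\cG(\mu_s)|^2\le C\sum_l\big(1+\sigma(t_l)\big),
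\]
or $|\nabla_s\cG(\mu_s)|^2\le pK^2$ in the second case. Inequality (\ref{poinc}) gives both claims at finite $N$. The constants do not depend on $N$, and the claims pass to the limit by dominated convergence. \hfill$\square$

\medskip
Two independent histories are at a distance of order $t^{1/2}$, so the gradient bound alone would not distinguish their effect from the naive estimate. The gain comes from the fact that the bound holds in all $t$ directions at once, in Euclidean norm. It then combines with (\ref{poinc}) without any factor of $t$.

Taking $\cG=\sigma(t)$ in (\ref{main}) shows that the relative fluctuation of $\sigma(t)$ between histories is $O(\overline{\sigma}^{\,-1/2})$ when $P$ is bounded and $\overline\sigma\ge1$. The same conclusion extends to the whole distribution.

\medskip
\noindent{\bf Corollary.} {\em Let $P$ be bounded, and consider any sequence of $p$-tuples of points along which $\varsigma=\sum_l\overline{\sigma(t_l)}\to\infty$. Let $\hat\mu_s$ be the law of the centred heights divided by $\varsigma$. For two independent histories $s$ and $s'$, the bounded-Lipschitz distance between $\hat\mu_s$ and $\hat\mu_{s'}$ tends to zero in probability. The same is true of the distance between $\hat\mu_s$ and its average over histories.}

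\medskip
\noindent{\em Proof.} By (\ref{main}), $\overline{\sigma(t_l)^2}\le\overline{\sigma(t_l)}^{\,2}+CP\big(1+\overline{\sigma(t_l)}\big)$. The averaged second moment of $\hat\mu_s$ is therefore bounded. Up to an error that is arbitrarily small in probability, test functions may thus be restricted to a fixed ball. On that ball, bounded Lipschitz functions are uniformly approximated by finitely many of them. For each of these, the integral against $\hat\mu_s$ has variance at most $CP(p+\varsigma)/\varsigma^2\to0$. \hfill$\square$

\medskip
In the rough phase, then, any scaling limit of the height fluctuations, even along a subsequence, is independent of the history. It also inherits the symmetries of the ensemble of histories. For instance, let the noise have an anisotropy axis in the plane that is redrawn uniformly in each block. No single history is isotropic, but the limiting fluctuations are.

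The theorem also covers abrupt switching between two unrelated equations. Take two sets of couplings $(\lambda^{(0)},a^{(0)})$ and $(\lambda^{(1)},a^{(1)})$ with the same $T$. Apply them alternately, for independent durations $s_i$ uniform in $[1,2]$, and observe the interface at the end of a stretch. Rescaling each stretch to unit length gives
\[
\lambda_i=s_i\,\lambda^{(i\bmod2)},\qquad a_i=\sqrt{s_i}\;a^{(i\bmod2)},
\]
which satisfy (\ref{hyp}). Here Lemma 3, and hence (KLS), is needed, because changing a duration changes the kinetic term.

Histories may also be correlated. If $s$ is Gaussian with covariance decaying as $|i-j|^{-\kappa}$, $0<\kappa<1$, then $P=O(t^{1-\kappa})$. Suppose that $\overline{\sigma(t)}\ge t^\beta$ for large $t$. The one-point law then self-averages for $\kappa>1-\beta$, and already for $\kappa>1-2\beta$ if only the noise is modulated. These are sufficient conditions of Weinrib-Halperin type \cite{weinrib83}.

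It remains to see when the corollary applies. Roughness follows from Lemma 2 by the classical linear-response argument \cite{wehr90,lacoin11}. Assume that, for some $0<\theta\le2$, one has $a_i^2\ge K^{-1}|k|^{\theta-d}$ for $|k|\le K^{-1}$. Gaussian integration by parts gives $\E[F\,W(b)]=(\E_\pi U_Xa,\,b)_{\cal H}$, and hence $\sigma^2\ge\|\E_\pi U_Xa\|^2$. By (\ref{lem2}),
\[
\E_\pi|x_j|^2\le R_j^2:=C(1+\sigma)(1+t-j/N),
\]
where we take $C\ge K^2$. For $|k|\le1/R_j$ we then have $\E_\pi\cos([k]\cdot x_j)\ge1/2$. Integrating over these wave vectors and over time gives
\begin{equation}
\sigma^2\ge c'\int_1^t\frac{du}{[(1+\sigma)u]^{\theta/2}},
\end{equation}
with $c'>0$ independent of $N$, $t$ and $s$. For large $t$ and every history, $\sigma$ is thus at least of order $t^{(2-\theta)/(4+\theta)}$ if $\theta<2$, and of order $(\ln t)^{1/3}$ if $\theta=2$. Short-range noise with a non-vanishing spectrum at $k=0$ corresponds to $\theta=d$. The corollary is therefore unconditional for such noise in $d=1$ and $d=2$, at every coupling. It is also unconditional in all dimensions for long-range noise with $\theta\le2$.\\

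Let us state what has not been achieved. For short-range noise in $d\ge3$, inequality (\ref{main}) holds at all couplings, but we take the roughness of the strong-coupling phase as a hypothesis in the corollary. The ratio $\nu/\lambda$ must be constant, since otherwise (\ref{fk}) is lost.

More importantly, the result falls short of establishing the FP of \cite{canet05}. It compares typical histories drawn from the same ensemble, and does not compare two different time-independent equations. A uniform change of the noise is a displacement of length $t^{1/2}$ in the space of histories. Lemma 1 bounds its effect only by $t^{1/2}$, which is larger than $\sigma$ when $\beta<1/2$. Convergence to a FP, its uniqueness and the value of $\chi$ all remain out of reach of the present argument.\\

In summary, we have shown that the height fluctuations of a rough KPZ interface do not depend on the history of a random modulation of its couplings. The statement holds for the full equation, in every dimension, for modulations of order one and arbitrarily strong coupling, with an explicit rate. It gives an exact form of the stability of the strong-coupling regime, for an infinite-dimensional class of perturbations, where earlier evidence rested on truncated flow equations.

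\end{document}
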